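\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\sech}{sech}
\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\e}{\epsilon}
\newcommand{\jet}{\mathrm j}

\begin{document}
\title[$\Omega$-results in conjugacy classes]{Effective linear independence and $\Omega$-results for the hyperbolic lattice point problem in conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e(\HH,X;z)$ be the error term of the lattice point problem in a hyperbolic conjugacy class $\HH$ of a cocompact Fuchsian group, and let $\ell$ be the closed geodesic of $\HH$. We show that $e(\HH,X;z)=\Omega_\pm(X^{1/2})$ for every group and every point. For almost every surface with an involution, in particular for almost every surface of genus two, and for every $\ell$ not fixed by the involution, we prove that
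\[
e(\HH,X;z)=\Omega\big(X^{1/2}(\log\log\log X)^{3/2}\big)
\]
on at least half of the surface. For the same surfaces the integral of the error over $\ell$ is $\Omega_\pm(X^{1/2}\log\log\log X)$. Chatzakos stated the $\Omega_+$-part for all cocompact groups, but his proof has a gap. Our main tool is an effective linear independence theorem for the spectral parameters of odd Maass forms.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{$\Omega$-results for the classical problem}
Let $\G$ be a cocompact Fuchsian group and $\rho$ the distance on the hyperbolic plane $\mathbb H$. Let $\{u_j\}$ be a real orthonormal basis of Maass forms on $\G\backslash\mathbb H$, with eigenvalues $\lambda_j=1/4+t_j^2$. The classical problem counts the $\gamma\in\G$ with $2\cosh\rho(z,\gamma w)\le X$. After removing the contribution of the eigenvalues $\lambda_j\le1/4$, one is left with an error $e(X;z,w)$, which Selberg bounded by $O(X^{2/3})$. Phillips and Rudnick \cite{PR} proved that
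\[
e(X;z,z)=\Omega\big(X^{1/2}(\log\log X)^{1/4-\delta}\big)
\]
for all $\delta>0$. They used Dirichlet's box principle to bring many of the numbers $X^{it_j}$ close to $1$. Voskou \cite{V1} obtained the same bound for counting the images of a closed geodesic.

\subsection{The conjugacy class problem}
Let $\HH$ be the conjugacy class of a power of a primitive hyperbolic element $\gamma_0$, with axis $\tilde\ell$ and closed geodesic $\ell$. As Huber \cite{Hu} observed, counting the $\gamma\in\HH$ by the size of $\rho(z,\gamma z)$ amounts to studying
\[
N(\HH,X;z)=\#\{\gamma\in\langle\gamma_0\rangle\backslash\G:\ \cosh\rho(\gamma z,\tilde\ell)\le X\}\sim c_{\HH}X .
\]
We write $e(\HH,X;z)$ for this function minus the contribution of the eigenvalues $\lambda_j\le1/4$; see (\ref{error}). It is $O(X^{2/3})$ for all $z$ \cite{Go,CP}. Voskou \cite{V2}, using the method of \cite{CD}, showed that it is $O(X^{1/2}(\log X)^{3/2+\delta})$ for almost all $z$. Its spectral expansion involves the periods $\hat u_j=\int_\ell u_j\,ds$.

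\begin{theorem}[Huber \cite{Hu}, Good \cite{Go}, Tsuzuki \cite{Ts}]\label{periods}
We have $\sum_{|t_j|\le T}\hat u_j^2\ll T$. If the stabilizer of $\tilde\ell$ in $\G$ is $\langle\gamma_0\rangle$, the sum is asymptotic to $\operatorname{length}(\ell)\,T/\pi$.
\end{theorem}

Chatzakos \cite[Theorem 1.13]{Ch} found a point of $\ell$ where the error is $\Omega_+(X^{1/2})$ and one where it is $\Omega_-(X^{1/2})$. He raised the problem of finding a pair $(z,\HH)$ for which $X^{-1/2}e(\HH,X;z)$ is unbounded. His main result \cite[Theorem 1.9(a)]{Ch} states that
\begin{equation}\label{claim}
\int_\ell e(\HH,X;z)\,ds(z)=\Omega_+\big(X^{1/2}\log\log\log X\big).
\end{equation}

\begin{remark}\label{gap}
The proof of (\ref{claim}) in \cite[\S4.1]{Ch} has a gap (we refer to the arXiv version). The box principle leads there to the sum $\sum_{t_j<T}\hat u_j^2\,\Re(G(t_j)\G(it_j))$, which is said to be $\gg\sum_{t_j<T}\hat u_j^2/t_j$. However, Stirling's formula gives $G(t)\G(it)=2/(it)+O(t^{-2})$, so the first sum is bounded. In other words, the normalized average is essentially the sine series $2\sum\hat u_j^2\sin(t_jR)/t_j$, where $X=\cosh R$. Positivity and Theorem \ref{periods} do not force such a series to be unbounded, as $\sum\sin(jR)/j$ shows. We know of no proof of (\ref{claim}) for all $\G$.
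\end{remark}

Our first result extends the pointwise bounds of \cite{Ch} to all points.

\begin{theorem}\label{every}
For every cocompact $\G$, every $\HH$ and every $z$ we have $e(\HH,X;z)=\Omega_\pm(X^{1/2})$.
\end{theorem}

To go beyond $X^{1/2}$ we let the group vary.

\begin{definition}
Let $\iota\neq\mathrm{id}$ be an orientation-preserving involution of a closed surface of genus at least two. We denote by $\mathcal T(\iota)$ the Teichm\"uller space of $\iota$-invariant hyperbolic metrics, with its Lebesgue measure class. A function $u$ is \emph{odd} if $u\circ\iota=-u$.
\end{definition}

The space $\mathcal T(\iota)$ is a connected real analytic manifold. Examples are the space of all surfaces of genus two, the hyperelliptic surfaces of any genus, and the unramified double covers of all surfaces of any genus at least two. Our main result is the following.

\begin{theorem}\label{main}
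For almost every $M=\G\backslash\mathbb H\in\mathcal T(\iota)$, the following hold for every class $\HH$ with $\iota(\ell)\ne\ell$.

(a) We have
\[
\int_\ell e(\HH,X;z)\,ds(z)=\Omega_\pm\big(X^{1/2}\log\log\log X\big).
\]
The same is true on every finite cover of $M$, for every closed geodesic above $\ell$.

(b) For almost every $z\in M$,
\[
e(\HH,X;z)-e(\HH,X;\iota z)=\Omega_\pm\big(X^{1/2}(\log\log\log X)^{3/2}\big).
\]
In particular, $e(\HH,X;z)=\Omega\big(X^{1/2}(\log\log\log X)^{3/2}\big)$ for all $z$ in a set of at least half the area of $M$.
\end{theorem}

For these groups, part (a) proves (\ref{claim}) and adds the opposite sign. Part (b) shows that the pairs $(z,\HH)$ sought in \cite{Ch} exist, with a rate larger than that in (\ref{claim}). Both parts rest on the next theorem.

\begin{theorem}\label{ELI}
For almost every $M\in\mathcal T(\iota)$ there is an $A$ such that, for all large $T$,
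\[
\Big|\sum_{0<t_j\le T,\ u_j\ \mathrm{odd}}n_jt_j\Big|\ge\exp(-T^A)
\]
whenever the $n_j$ are integers, not all zero, with $|n_j|\le T$.
\end{theorem}

The use of linear independence for $\Omega$-results goes back to Ingham \cite{In}. Lamzouri \cite{La} conjectured an effective form for the zeros of $\zeta(s)$ and deduced $\Omega$-results from it. To prove Theorem \ref{ELI}, we show in section \ref{sec3} that effective independence propagates in analytic families. In section \ref{sec4} we verify it for nearly flat tori with a cone point, and in section \ref{sec5} we continue it to closed surfaces. The last step uses the known principle that a cone angle is an imaginary boundary length \cite{Gol,TWZ}, and a quantitative form of Watson's uniqueness argument for asymptotic series. Eigenvalue branches under pinching were tracked by Judge \cite{Ju}. Lemma \ref{collar}(c) is a version of the non-concentration estimate of Colin de Verdi\`ere and Parisse \cite{CdV}.

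\begin{remark}
One would like Theorem \ref{main} for every cocompact group, class and point. We do not prove this, and we exhibit no specific group. The involution is needed because odd functions have no constant Fourier mode in the collars that we pinch.
\end{remark}

\section{Spectral theory and counting}

\subsection{The radial equation}
Let $r$ be the signed distance from a closed geodesic. If we take the Fourier coefficient of a Maass form at frequency $\omega$ along the geodesic and multiply it by $\sqrt{\cosh r}$, we get a solution of
\begin{equation}\label{PT}
w''+\big(t^2-(\omega^2+\tfrac14)\sech^2r\big)w=0 .
\end{equation}
For $t>0$, the even solution with $w(0)=1$ and the odd solution with $w'(0)=1$ are $\Re(ae^{itr})+o(1)$ as $r\to\infty$, where
\begin{equation}\label{amp}
a=\frac{2^{1-it}\,\G(2c)\,\G(it)}{\G(c+i(t+\omega)/2)\,\G(c+i(t-\omega)/2)}
\end{equation}
with $c=1/4$ and $c=3/4$ respectively \cite[Problem 39]{Fl}. Let $w_t$ be the even solution for $\omega=0$. For $r\ge1$ and $t\gg1$, Stirling's formula and the hypergeometric series give
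\begin{equation}\label{wkb}
w_t(r)=\Re\big(a(t)e^{itr}(1+m(r,t))\big),\quad a(t)=1+O(1/t),\quad \partial_r^nm\ll_n e^{-2r}/t .
\end{equation}

\subsection{The Huber transform}
Put $\rho_\gamma=\rho(\gamma z,\tilde\ell)$. For even $\phi\in C_c^\infty(\R)$, unfolding gives Huber's expansion \cite{Hu,CP}
\begin{equation}\label{huber}
\sum_{\gamma\in\langle\gamma_0\rangle\backslash\G}\frac{\phi(\rho_\gamma)}{\sqrt{\cosh\rho_\gamma}}=\sum_j\hat u_ju_j(z)\int_\R\phi(r)w_{t_j}(r)\,dr .
\end{equation}
With $X=\cosh R$ we therefore define
\begin{equation}\label{error}
e(\HH,X;z)=N(\HH,X;z)-\sum_{\lambda_j\le1/4}\hat u_ju_j(z)\int_{-R}^R\sqrt{\cosh r}\,w_{t_j}(r)\,dr .
\end{equation}
Replacing the terms with $\lambda_j<1/4$ by their leading powers of $X$, as in \cite{Ch}, changes this by $o(X^{1/2})$. Theorem \ref{periods} and the local Weyl law give
\begin{equation}\label{CS}
\sum_{|t_j|\le T}|\hat u_ju_j(z)|\ll T^{3/2}.
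\end{equation}
Fix an even $\psi\in C_c^\infty(-1,1)$ with $\psi\ge0$, $\hat\psi\ge0$ and $\hat\psi(0)=1$. Let $E_T(R,z)$ be the convolution of $(\cosh R)^{-1/2}e(\HH,\cosh R;z)$ with $T\psi(TR)$. A large value of $E_T$ yields a value of the normalized error which is at least as large and has the same sign, within distance $1$ of $R$.

\begin{lemma}\label{expansion}
Let $\mathcal G(t)=2a(t)/(\frac12+it)$. Uniformly for $R,T\ge2$ and all $z$,
\begin{align}
E_T(R,z)&=\sum_{t_j>0}\hat u_ju_j(z)\hat\psi(t_j/T)\,\Re\big(\mathcal G(t_j)e^{it_jR}\big)+O(e^{-R})\label{exp1}\\
&=2\sum_{0<t_j\le T^2}\frac{\hat u_ju_j(z)}{t_j}\hat\psi(t_j/T)\sin(t_jR)+O(1).\label{exp2}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{PT}) and (\ref{wkb}), for $t\gg1$ the integral in (\ref{error}), divided by $X^{1/2}$, equals
\[
\frac{w_t(R)\tanh R-2w_t'(R)}{1/4+t^2}=\Re\big(\mathcal G(t)e^{itR}\big)+O(t^{-2}e^{-2R}).
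\]
Apply (\ref{huber}) to the mollified characteristic function. Then use (\ref{CS}), the estimate $\mathcal G(t)=2/(it)+O(t^{-2})$, and the rapid decay of $\hat\psi$.
\end{proof}

\section{Effective independence in analytic families}\label{sec3}

\subsection{Good points}
In sections \ref{sec3}--\ref{sec5} we consider only odd functions, and we write $\mu_j=t_j^2$, $j\ge1$, for the eigenvalues shifted by $1/4$. Suppose that the coefficients of the Dirichlet form and of the area form depend holomorphically on $\tau\in D\subset\mathbb C^d$ and come from a metric for real $\tau$. Suppose also that at each $\tau$ they agree, up to a small relative error, with those of a metric satisfying $\mu_j+2\gg j$ uniformly. The numerical range, and Weyl's inequality between the eigenvalues and singular values of the resolvent, then give
\begin{equation}\label{sector}
|\arg(\mu_j+2)|\le\pi/20,\qquad|\mu_j+2|\gg j .
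\end{equation}
We use the following standard facts \cite[Ch.~VII]{Ka}. The eigenvalues inside a contour which avoids the spectrum are the roots of a polynomial with holomorphic coefficients. Along real lines they form real analytic branches. The sums $\sum(\mu_j+2)^{-n}$, $n\ge2$, and the products $\prod(1-v(\mu_j+2)^{-2})$ are holomorphic, being traces and Fredholm determinants. We always stay at a fixed positive distance from $\partial D$. Write $\jet_pf=(\partial^\alpha f/\alpha!)_{|\alpha|\le p}$.

\begin{definition}
Let $K\ge T\ge2$. A real point $\tau$ is \emph{$(T,K)$-good} if each $\mu_j\le T$ has distance at least $e^{-K}$ from $0$ and from all other eigenvalues, and
\[
\Big\|\sum_{\mu_j\le T}c_j\,\jet_Kt_j(\tau)\Big\|\ge e^{-K}\max|c_j|\qquad\text{for all }c_j\in\mathbb C .
\]
We write \emph{$T$-good} for $(T,T^{O(1)})$-good, with an exponent independent of $T$. A real analytic family has \emph{property} (Q) if a fixed compact set contains a $T$-good point for every large $T$.
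\end{definition}

Composition with a fixed analytic map acts on $p$-jets with norm $e^{O(p)}$, and so does multiplication by a fixed analytic function. Hence (Q) does not depend on the coordinates, passes from a subfamily to the whole family, and is preserved if all $t_j$ are multiplied by one positive analytic function.

Put $v_j=(\mu_j+2)^2$ and $v_0=4$. The Blaschke product
\[
F(\tau,v)=\prod_{i\ge0}\frac{v_i-v}{v_i+v}
\]
is holomorphic and bounded by $1$ for $|\arg v|<\pi/4$. Let $B_j=v_j\partial_vF(\tau,v_j)$, so that $|B_j|\le\min_{i\ne j}|v_i-v_j|/|v_i+v_j|$. Suppose $B_j\neq0$. By Cauchy's estimates and Rouch\'e's theorem, for $|\tau'-\tau|\le c'|B_j|^2$ the function $F(\tau',\cdot)$ has exactly one zero with $|\log(v/v_j)|\le c|B_j|$, and it lies in the disc of half that radius. It follows that
\begin{equation}\label{radius}
t_j\text{ is holomorphic and }O(|v_j|^{1/4})\text{ on the ball }|\tau'-\tau|\le c'|B_j|^2,
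\end{equation}
and that on this ball $\mu_j$ stays at distance $\gg|B_j|$ from $0$ and from the other eigenvalues. Fix $p$, and for a finite set $S$ of indices define
\[
J_j=v_j^{-1}(c_0B_j^2)^{p+1}\,\jet_pt_j,\qquad W_S=\Big\|\bigwedge_{j\in S}J_j\Big\|,
\]
with $J_j=0$ if $B_j=0$. The sign of $t_j$ does not affect $W_S$. By (\ref{radius}), a small $c_0$ independent of $p$ gives $\|J_j\|\le\min(|B_j|,|v_j|^{-1/2})\le1$. So $W_S$ does not increase when $S$ grows.

\begin{lemma}\label{wedge}
Let $\tau$ be real and $S_T=\{j:\mu_j\le T\}$. If $\tau$ is $(T,p)$-good, then $\log W_{S_T}\ge-Cp^4$. Conversely, if $W_S\ge e^{-K}$ for some $S\supset S_T$ and $K\ge\max(p,T)$, then $\tau$ is $(T,CK)$-good.
\end{lemma}

\begin{proof}
At a good point, $B_j$ has $O(T)$ factors with $\mu_i\le2T+2$, each $\gg e^{-p}/T$. By (\ref{sector}), the product of the others is at least $e^{-CT}$. Hence $|B_j|\ge e^{-CTp}$ and $W_{S_T}\ge e^{-CT^2p^2}$. Conversely, $W_S$ is a lower bound both for $|B_j|$ and for the distance from $J_j$ to the span of the other vectors.
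\end{proof}

\subsection{A subharmonic function}
Along a complex path, eigenvalues enter and leave the set $S_T$, so $\log W_{S_T}$ need not be subharmonic. We therefore allow all sets, and charge a penalty for each omitted eigenvalue.

Let $\tau$ vary in a complex line. A \emph{weight} is a positive continuous function $H(\tau,\mu)$, defined on the spectrum, with two properties. It is superharmonic along every local holomorphic branch $\mu(\tau)$. For large $|\mu|$ it is the real part of a fixed linear combination of the powers $(\mu+2)^{-n}$, $n\ge2$.

\begin{lemma}\label{subh}
For every weight $H$ and every $K>0$, the function
\[
\Phi(\tau)=\max_S\Big(\log W_S(\tau)-K\sum_{j\notin S}H(\tau,\mu_j)\Big)\le0
\]
is continuous and subharmonic.
\end{lemma}

\begin{proof}
The empty set gives a locally uniform lower bound. Since $W_S\le|v_j|^{-1/2}$ for $j\in S$, locally only sets of bounded eigenvalues matter. Also $W_S\to0$ when an element of $S$ approaches $0$ or another eigenvalue. So the maximum exists and is continuous.

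Let $S$ attain it at $\tau_0$. Its elements are simple and nonzero, so they continue holomorphically, and $\log W_S$ is subharmonic near $\tau_0$. The sum of $H$ over the eigenvalues outside a large circle is harmonic. The remaining finite sum over $j\notin S$ is continuous, and superharmonic away from isolated branch points, hence superharmonic. Thus $\Phi$ has a subharmonic minorant which equals it at $\tau_0$. This gives the sub-mean inequality on small circles.
\end{proof}

\begin{lemma}\label{transfer}
Let $a,b$ be real with $|a-b|\ll\log T$, and let $T_2\le T_1\le T^{O(1)}$. Let $H$ be a weight on the rectangle
\[
\min(a,b)-2<\Re\tau<\max(a,b)+2,\qquad|\Im\tau|<\alpha,
\]
where $\alpha$ is fixed. Assume $H\ge h$ for $\tau\in[a-1,a+1]$ and $\mu\le T_2$, where $T^{-O(1)}\le h\le1$. If $b$ is $(T_1,T^{O(1)})$-good and
\begin{equation}\label{cond}
e^{\pi|a-b|/2\alpha}\sum_{\mu_j(b)>T_1}H(b,\mu_j)=o(h),
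\end{equation}
then $[a-1,a+1]$ contains a $(T_2,T^{O(1)})$-good point.
\end{lemma}

\begin{proof}
The harmonic measure of the slit $[a-1,a+1]$, seen from $b$, is $\gg e^{-\pi|a-b|/2\alpha}$. So some point $\tau$ of the slit satisfies $\Phi(\tau)\ge Ce^{\pi|a-b|/2\alpha}\Phi(b)$. Bound $\Phi(b)$ from below using $S=S_{T_1}$, and take for $K$ a large power of $T$. Lemma \ref{wedge} and (\ref{cond}) give $\Phi(\tau)>-Kh$. The maximizing set at $\tau$ must then contain $S_{T_2}$, and it has $W_S\ge e^{-K}$. Apply Lemma \ref{wedge} again.
\end{proof}

\begin{proposition}\label{ae}
Suppose that a family over a connected real analytic manifold has property (Q). Then in every compact set all points are $T$-good, except for a set of measure $O(T^{-3})$. Moreover, the conclusion of Theorem \ref{ELI} holds almost everywhere.
\end{proposition}

\begin{proof}
Let a small coordinate ball $\mathcal B$ contain a $T^5$-good point $\tau_1$. Take $H=\Re(\mu+2)^{-2}$ and $K$ a large power of $T$. Then $|\Phi(\tau_1)|\ll KT^{-5}$. For a negative subharmonic function on a fixed neighbourhood of a real segment, the Riesz decomposition bounds its $L^1$-norm on the segment by a constant times its absolute value at any point of the segment. Applying this on the lines through $\tau_1$, we get $\int_{\mathcal B}|\Phi|\ll KT^{-5}$. So $\Phi>-K(T+2)^{-2}$ outside a set of measure $O(T^{-3})$. As in Lemma \ref{transfer}, such points are $T$-good. The first assertion follows by iterating along finite chains of overlapping balls.

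Now take a $T^2$-good point. By (\ref{radius}), the $t_j\le T$ are holomorphic and $O(T)$ on a ball about it of radius $r=\exp(-T^{O(1)})$. Let $f=\sum n_jt_j$ be as in Theorem \ref{ELI}. It has a Taylor coefficient of order $T^{O(1)}$ and of size at least $\exp(-T^{O(1)})$. By Cauchy's estimates and the two-constants theorem, $|f|\ge\exp(-T^{O(1)})$ somewhere on the real ball of radius $r/100$. Cartan's lemma, applied on the lines through that point, shows that $|f|<\exp(-T^A)$ on at most a proportion $\exp(-T^{A-O(1)})$ of this real ball. There are only $\exp(O(T^2\log T))$ vectors $(n_j)$. Cover the good points by such balls with bounded overlap and take $A$ large. The total exceptional set has measure $O(T^{-3})$, and we conclude by the Borel--Cantelli lemma over integers $T$.
\end{proof}

\section{Tori with a cone point}\label{sec4}

A hyperbolic torus with one cone point of angle $\beta<2\pi$ is glued from two congruent triangles, whose angles serve as coordinates. We identify it with $\R^2/\Z^2$, so that the cone point is $0$ and $x\mapsto-x$ is an isometry. Fix lattices $2\Z^2\subset\Lambda_i\subset\Z^2$ for $1\le i\le m$. Let $\mathcal C$ be the connected manifold of $m$-tuples of such tori with a common angle $\beta$. To a point of $\mathcal C$ we attach the odd spectrum of the disjoint union of the covers $\R^2/\Lambda_i$.

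\begin{proposition}\label{cone}
The family $\mathcal C$ has property (Q).
\end{proposition}

\subsection{The flat limit}
Rescale each torus to area one. Its curvature becomes $-\kappa$, where $\kappa=2\pi-\beta$, and each $\mu_j$ is replaced by $\kappa\mu_j$. This family extends analytically across $\kappa=0$. By Proposition \ref{ae}, it suffices to prove (Q) for the extended family.

For a single torus we use coordinates $(\kappa,\tau)$, where $\tau\in\mathbb H$ is the flat modulus at $\kappa=0$, regarded as two real variables. Locally in the parameters, we glue constant curvature charts by an invariant partition of unity, using polar coordinates at the cone point. This gives metrics $g_{\kappa,\tau}$ on $\R^2/\Z^2$, invariant under $x\mapsto-x$, with $g_{0,\tau}$ constant. They are analytic in the parameters with values in $L^\infty$, and in $C^2_{\rm loc}$ away from $0$.

At $\kappa=0$ the odd eigenfunctions on $\R^2/\Lambda$ are $\sqrt2\sin(2\pi k\cdot x)$, for $k\in(\Lambda^*\setminus0)/\pm$. Their eigenvalues are $\mu_k=4\pi^2|k|^2$. Here and below, lengths and inner products refer to $\tau$. Let $M_{kk'}$ be the matrix of the first $\kappa$-variation of the Dirichlet form, minus $\mu_k$ times that of the $L^2$ form, with integrals normalized as averages. By periodicity, $M_{kk'}=0$ unless $k\pm k'\in\Z^2$.

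\begin{lemma}\label{coupling}
If $k\pm k'\in\Z^2\setminus0$ and $|k|=|k'|$, then
\[
M_{kk'}=-\frac{\mu_k}{2\pi^2}\Big(\frac1{|k-k'|^2}-\frac1{|k+k'|^2}\Big).
\]
\end{lemma}

\begin{proof}
Let $h=\partial_\kappa g|_{\kappa=0}$, and let $\hat h$ be its Fourier coefficient at $v=k'-k$. The matrix element between the exponentials of frequencies $k$ and $k'$ is
\[
4\pi^2\Big(-\hat h(k,k')+\tfrac12\operatorname{tr}\hat h\cdot\big(\langle k,k'\rangle-|k|^2\big)\Big).
\]
Since $k+k'\perp v$, this equals $-\mu_k\hat h_{yy}$, in orthonormal coordinates with $x$ along $v$. Away from the cone point, the linearized curvature equation reads
\[
\partial_x^2h_{yy}-2\partial_x\partial_yh_{xy}+\partial_y^2h_{xx}=2 .
\]
The closed lines $x=\mathrm{const}$ which avoid $0$ fill a cylinder $0<x<x_0$. The mean of $h_{yy}$ over them has second derivative $2$ and is symmetric about $x_0/2$. So it is $(x-x_0/2)^2$ plus a constant, and $\hat h_{yy}=1/(2\pi^2|v|^2)$. Passing from exponentials to sines gives the claim.
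\end{proof}

\subsection{Proof of Proposition \ref{cone}}
The differences of the flat eigenvalues are nonzero algebraic functions of the moduli, of bounded degree and polynomial height. So a fixed small ball contains moduli $(\tau_1^0,\dots,\tau_m^0)$ at which all eigenvalues up to $2T$ are $T^{-O(1)}$-separated. We claim that this point, with $\kappa=0$, is $(T,K)$-good for $K=T^A$ and $A$ large.

If not, some $\sum c_jt_j$ with $\max|c_j|=1$ has a $K$-jet of norm less than $e^{-K}$. Choose a torus which carries a coefficient of modulus $1$, and freeze the moduli of the others. Index its coefficients by $k$, with $c_{-k}=c_k$, and with $c_k=0$ for the eigenvalues exceeding $T$. Call a quantity \emph{negligible} if it is at most $\exp(-K/T^{O(1)})$, with $O(1)$ independent of $A$. We shall show that all $c_k$ are negligible, which is a contradiction.

Let $f(\tau)$ be the coefficient of $\kappa^2$ in $\sum c_jt_j$. Fix a large closed disc $\mathcal K\subset\mathbb H$. On a fixed complex neighbourhood of $\mathcal K$, second order perturbation theory gives, locally,
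\[
f=\sum_k\frac{c_k}{2t_k}\sum_{k'\ne\pm k,\ |k'|\ll\sqrt T}\frac{M_{kk'}^2}{\mu_k-\mu_{k'}}+\big(\text{a holomorphic function of size }T^{O(1)}\big).
\]
The terms with larger $k'$ are absorbed because $\sum_{k'}|M_{kk'}|^2/|k'|^2\ll T^2$, by Bessel's inequality.

Write $k-k'=au$ and $k+k'=bv$, with $u,v\in\Z^2$ primitive and $a,b\ge1$. Then $\mu_k-\mu_{k'}=4\pi^2ab\langle u,v\rangle$. So $f$ has at most simple poles along the geodesics $\langle u,v\rangle=0$, for non-parallel $u,v$ of length $O(\sqrt T)$. Different pairs $\{\pm u,\pm v\}$ give different geodesics. Let $\Pi$ be the product of the functions $\langle u,v\rangle$ over these pairs. Then $\Pi f$ is holomorphic and bounded by $\exp(T^{O(1)})$. Its Taylor series shows that it is negligible on a fixed ball about the base point. By the three circles theorem, it is negligible on $\mathcal K$.

Consider one of these geodesics which meets $\mathcal K$ in an arc of length at least $1$. On it, each other factor of $\Pi$ is a nonzero linear form in $|u|^2,|v|^2$, with rational coefficients of height $T^{O(1)}$. So all these factors are at least $T^{-O(1)}$ in modulus on some subarc of length $T^{-O(1)}$, and there the residue of $f$ is negligible. Put $\zeta=|u|^2/|v|^2$. On the geodesic we have $\mu_k=\pi^2(a^2|u|^2+b^2|v|^2)$. By Lemma \ref{coupling}, up to a common factor of size $T^{\pm O(1)}$ the residue is
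\begin{equation}\label{residue}
\sum_{a,b}(c_k-c_{k'})\frac{a^2}{b^5}\Big(\zeta+\frac{b^2}{a^2}\Big)^{3/2}\Big(\zeta-\frac{b^2}{a^2}\Big)^2 ,
\end{equation}
where $k=(bv+au)/2\in\Lambda^*$ and $k'=(bv-au)/2$.

The distinct branch points $-b^2/a^2$ have size $T^{O(1)}$ and are $T^{-O(1)}$-separated. So we can continue (\ref{residue}) to any one of them, and once around it, along a chain of $O(\log T)$ discs, where consecutive discs overlap and have comparable radii. By the three circles theorem it stays negligible. The monodromy isolates the terms with a given ratio $a:b$. If $a=1$, these come exactly from the pairs $(nk,nk')$, $n\ge1$. Put
\[
C(k)=\sum_{n\ge1}n^{-3}c_{nk}.
\]
We have shown that $C(k)-C(k')$ is negligible whenever $k-k'$ is primitive in $\Z^2$ and the geodesic $|k|=|k'|$ meets $\mathcal K$ in an arc of length at least $1$.

Given $k$, take $k'=k-(1,n)$ or $k'=k-(n,1)$, with $n\asymp|k|$. We can arrange that, at the base point, $2|k|\le|k'|\ll|k|$ and the angle between $k$ and $k'$ is bounded away from $0$ and $\pi$. Then the geodesic $|k|=|k'|$ passes within a bounded distance of the base point, so it qualifies if $\mathcal K$ is large enough. After $O(\log T)$ such steps we leave the support of $C$. Hence every $C(k)$ is negligible, and by M\"obius inversion so is every $c_k$. \qed

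\section{From cone points to closed surfaces}\label{sec5}

\subsection{Cones and collars}
Hyperbolic tori with a boundary geodesic of length $l$, with a cusp, or with a cone angle $\beta$ form one analytic family of holonomies \cite{Gol}. The trace of the commutator is $-2\cosh(\sqrt\zeta/2)$, with $\zeta=l^2$, $0$, $-\beta^2$ respectively. Near an $m$-tuple of cusped tori we use coordinates $(\zeta,\nu)$, with $\zeta$ common to all tori and $\nu$ in a small ball of $\R^{2m}$. Each end has the metric
\begin{equation}\label{end}
\frac{dy^2}{y^2+\zeta}+(y^2+\zeta)\,dx^2,\qquad y\le y_0,\quad x\in\R/\Z,
\end{equation}
and the involution acts on it by $x\mapsto x+1/2$. The holonomy and (\ref{end}) are analytic in $(\zeta,\nu)$. Gluing charts as in section \ref{sec4}, we may therefore assume that the metric on the remaining compact part is analytic in $(\zeta,\nu)$.

For $\zeta<0$ we obtain the \emph{cone family}, which is an open part of $\mathcal C$. For $\zeta>0$ the cover $\R^2/\Lambda_i$ has $[\Z^2:\Lambda_i]\in\{1,2,4\}$ boundary geodesics. We glue these covers along a connected graph with these valences. This gives closed surfaces with an involution, containing collars $|y|\le y_0$. We call them the \emph{collar family}.

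The topological type of $\iota$ is determined by the genus $h$ of the quotient and the number $2n$ of fixed points. For $h=0$ we take a path with $n-1$ vertices. For $h\ge1$ we take a graph with $h-1$ vertices of valence four and $n$ of valence two. The collar family then maps analytically into $\mathcal T(\iota)$. By Proposition \ref{ae}, Theorem \ref{ELI} will follow once the collar family has property (Q).

We use the parameter $\xi=\log(1/\beta)$ in the cone family and $\xi=\log(1/l)$ in the collar family. In the cone we substitute $y=\beta+(1-\beta/y_0)y'$, with $0<y'<y_0$. In both families the coefficients at $\xi$ are then $1+O(\Im\xi)$ times those at $\Re\xi$.

For real $\xi$, cut the ends into annuli on which the circumference varies by at most a factor $2$. Odd functions have no constant mode, so an annulus of circumference $\asymp a$ has $O(a\lambda)$ odd Neumann eigenvalues up to $\lambda\ge1$. Summing, we get $\mu_j+2\gg j$ uniformly, and also for the cusped tori. Thus section \ref{sec3} applies to both families, with uniform constants, on a half-strip $\Re\xi>\xi_0$, $|\Im\xi|<\alpha_0$, and for $\nu$ in a complex ball.

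\begin{lemma}\label{collar}
In the collar family, with $\nu$ real and $\xi_0$ large, every eigenvalue satisfies the following.

(a) $|\arg(\mu+2)|\le(2+O(|l|^2))\,|\Im\xi|$.

(b) $|\arg(\mu+2)|\ll|l|\,|\mu+2|^{1/2}$.

(c) There is a $c_1>0$ such that $\partial_\xi\log(\mu+2)\le2(1-c_1)$ along analytic branches, whenever $\xi$ is real and $\mu\le l^{-30}$.
\end{lemma}

\begin{proof}
Write $\lambda$ as the Rayleigh quotient of a normalized eigenfunction $u$. In the collars the area form is $dx\,dy$, and the coefficients $(y^2+l^2)^{\pm1}$ have argument at most $2|\Im\xi|$. On the compact part the imaginary parts are $O(|l|^2|\Im\xi|)$. This proves (a).

Let $1\le Y\le|l|^{-1/2}$. For $|y|\ge Y|l|$ the coefficients have argument $O(Y^{-2})$. By Poincar\'e's inequality in $x$, the mass of $u$ in $|y|\le2Y|l|$ is $O(Y^2|l|^2|\mu+2|)$. By Caccioppoli's inequality, its energy in $|y|\le Y|l|$ is at most $O(|\mu+2|)$ times this. Hence $|\arg(\mu+2)|\ll Y^{-2}+Y^2|l|^2|\mu+2|$, and optimizing $Y$ gives (b).

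For (c) put $y=l\sinh r$, so that the collars are $|r|\le L=\xi+O(1)$. The first variation formula gives
\begin{equation}\label{var}
\partial_\xi\lambda\le2\int_{\rm collars}\sech^2r\,|\nabla u|^2+O(l^2\lambda).
\end{equation}
We claim that every real even or odd solution of (\ref{PT}), with $\omega\ge2\pi/l$ and $t^2\le l^{-30}$, satisfies
\begin{equation}\label{nonconc}
\int_0^2w^2\ll\int_2^Lw^2 .
\end{equation}
If $(\omega^2+\frac14)\sech^24\ge t^2$, then $w^2$ is even and convex on $[-4,4]$, and the claim is clear. Otherwise $t$ is large and $\omega\ll t$. Then the potential $P=(\omega^2+\frac14)\sech^2r$ is at most $t^2/2$ beyond a fixed $r_0$. There $w'^2+(t^2-P)w^2$ has logarithmic derivative $O(|P'|/t^2)$, so it is $\asymp t^2|a|^2$, with $a$ as in (\ref{amp}). An integration by parts gives $\int_{r_0}^Lw^2\gg L|a|^2$. On the other hand, integrating the derivative of the Wronskian of $w$ and $\partial_\omega w$ gives
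\[
2\omega\int_0^\infty w^2\sech^2r\,dr=t|a|^2\,|\partial_\omega\arg a| .
\]
By (\ref{amp}), $\partial_\omega\arg a\ll(\omega/t)\log t$. Since $\log t\ll L$, this proves (\ref{nonconc}).

Summing over the modes, we see that $u$ has mass $\gg1$ outside the regions $|r|\le2$. Let $\chi$ be a cutoff equal to $1$ there and to $0$ on $|r|\le1$. Then
\[
\int\chi|\nabla u|^2=\lambda\int\chi u^2+\frac12\int u^2\Delta\chi\gg\lambda,
\]
because the last integral is $O(l^2\lambda)$ by Poincar\'e's inequality. The total energy is $\lambda$, so (\ref{var}) gives (c).
\end{proof}

\subsection{Continuation to imaginary angles}

\begin{proposition}\label{rotate}
There is a $C_1\ge20$ such that, for all large $T$, the collar family has a $T$-good point with $\xi=C_1\log T+O(1)$ and with $\nu$ in a fixed compact set.
\end{proposition}

\begin{proof}
By Propositions \ref{cone} and \ref{ae}, a fixed ball in the cone family contains $T^n$-good points, for any fixed $n$. Apply Lemma \ref{transfer} in the variable $\xi$, with $H=\Re(\mu+2)^{-2}$ and $n$ large. We obtain a $5T$-good point $(\xi_1,\nu_1)$ of the cone family with $|\xi_1-10\log T|\le1$.

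The cusped tori with moduli $\nu_1$ have $O(T)$ odd eigenvalues up to $4T$. Choose $\lambda_*\in[2T,4T]$ at distance $\gg1$ from their odd spectrum, and let $N$ be the number of their odd eigenvalues below $\lambda_*$.

\emph{Step 1: a wide sector.} With $y=\beta\coth\beta s$, the metric (\ref{end}) becomes
\[
f(s)^2(ds^2+dx^2),\qquad f(s)=\beta/\sinh\beta s .
\]
We now cut off the ends at a fixed value of $s$; this changes the compact part analytically in $\zeta$. Put $s_1=T^5$. For $\theta=\pm\pi/4$, replace $s$ by $s_1+e^{-i\theta}(s-s_1)$ in the region $s>s_1$. The resulting Dirichlet form $Q_\theta$ is uniformly coercive on the odd $H^1$-functions of the surface with cylindrical ends. Consider the domain
\[
|\beta|<e^{10}T^{-10},\qquad|\arg\beta-\theta|<5\pi/12,\qquad|\nu-\nu_1|<T^{-10}.
\]
There $f\ll1/|s|$ on the contour. Write $f^2$ also for the area density on the compact part. The numbers $1/\lambda$ are the eigenvalues of the compact operator $fQ_\theta^{-1}f$ on $L^2$, which is holomorphic in the parameters.

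Replace $f$ by $0$ for $s>s_1$, and replace $(\beta,\nu)$ by $(0,\nu_1)$ elsewhere. This changes the operator by $O(1/s_1)$ in norm. The new operator does not depend on $\theta$, because beyond $s_1$ the modes are multiples of $e^{-2\pi|n|s}$. So it is within $O(1/s_1)$ of the self-adjoint operator of the cusped tori. Hence exactly $N$ eigenvalues lie in $|\lambda|<\lambda_*$. They are within $O(T^{-2})$ of those of the cusped tori, and their symmetric functions are holomorphic.

The modes satisfy $-u''+\omega^2u=\lambda f^2u$, with $\omega=2\pi|n|\ge2\pi$. Beyond $s_1$ we have $\int|\lambda f^2|\,|ds|\ll T/s_1$. The Volterra equation therefore shows that the decaying solution has the form
\begin{equation}\label{jost}
u(s)=ce^{-\omega s}(1+o(1)),\qquad u'(s)=-c\omega e^{-\omega s}(1+o(1)),
\end{equation}
uniformly in $n$. For real $\beta$ this solution is holomorphic, and (\ref{jost}) holds, in the whole sector $|\arg(s-s_1)|\le\pi/4$. So near $(\xi_1,\nu_1)$ the $N$ simple eigenvalues of the cone family are also the eigenvalues for both values of $\theta$. Consequently they continue, as a holomorphic multiset satisfying (\ref{sector}), to $|\Im\xi|<2\pi/3$.

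\emph{Step 2: the ray $\beta=il$.} Rescale $\nu-\nu_1$ by $T^{10}$, and form $W_S$ for this finite multiset, with $S$ the whole multiset and $p=T^{O(1)}$. Then $\log W_S$ is subharmonic and nonpositive, and by Lemma \ref{wedge} it is at least $-T^{O(1)}$ at $\xi_1$. Apply the two-constants theorem on the half-strip $|\Im\xi|<3\pi/5$, with $\nu=\nu_1$. We find a point $\beta=il$, with $l\asymp T^{-C_1}$ real, at which
\[
\log W_S\ge-K,\qquad K=T^{O(1)}l^{-5/6}.
\]
Here $O(1)$ does not depend on $C_1$. By (\ref{radius}), on a ball of radius $\gg e^{-2K}$ about this point the $N$ eigenvalues are holomorphic, and have distance $\gg e^{-K}$ from each other and from $\mu=0$. At its centre, $\|\sum c_j\jet_pt_j\|\gg e^{-K}\max|c_j|$.

\emph{Step 3: comparison with the closed surface.} For $\beta=il$ with real $l$ and $\nu$, we have $f=l/\sin ls$. This is exactly the metric of the collar, whose core lies at $s=\pi/2l$. The compact parts agree as well.

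The bound $f\ll1/|s|$ holds on the rays of direction $e^{-i\pi/4}$ starting from $[s_1,1/l]$. So each eigenfunction of Step 1 continues to real $s\le1/l$ and satisfies (\ref{jost}) there. Cut it off in $1/l-1\le s\le1/l$. We obtain an odd quasimode on the closed surface, with relative error $l^{-O(1)}e^{-6/l}$. By self-adjointness, each of our $N$ eigenvalues is within $e^{-1/l}$ of an eigenvalue of the collar family. For $C_1$ large we have $K=o(1/l)$, so these eigenvalues are distinct.

There are no others below $\lambda_*$. To see this, multiply the eigenfunctions with $\lambda\le\lambda_*$ by a cutoff $\chi(s/s_1)$. By Poincar\'e's inequality in $x$, this gives a space of test functions of the same dimension on the cusped tori, with Rayleigh quotients at most $\lambda_*+O(T^2/s_1)$. By the min-max principle, that dimension is at most $N$.

So the first $N$ eigenvalues of the collar family have $|B_j|\ge e^{-CTK}$, and their $t_j$ are holomorphic on a ball of radius $e^{-CTK}$. They differ from those of Step 2 by $O(e^{-1/2l})$ at the real points of this ball. By the two-constants theorem, they differ by $O(e^{-c/l})$ on a proportionally smaller complex ball. Hence the $p$-jets differ by at most $\exp(-c/l+CpTK)$. Since $5/6<1$, this is less than $e^{-2K}$ for $C_1$ large. The point is therefore $T$-good.
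\end{proof}

\subsection{Proof of Theorem \ref{ELI}}
It remains to move the point of Proposition \ref{rotate} to bounded $\xi$, keeping it $T^c$-good for some $c>0$. We apply Lemma \ref{transfer} three times, with $\nu$ fixed.

First we choose the constants. Put $\theta_1=(1-c_1/2)\theta_2$, with $\theta_2>0$ so small that
\begin{equation}\label{theta}
(1-c_1+2\theta_2/\pi)\tan\theta_2\le(1-2\theta_1/\pi)\tan\theta_1 .
\end{equation}
Let $\delta=(\theta_2-\theta_1)/\pi<1/4$ and $\e=\delta/10$. Let $k\ge10/\delta$ be a large integer. Put
\[
U=4k(1+\e)\xi,\qquad V=2k\log(\mu+2).
\]
By Lemma \ref{collar}(a), after increasing $\xi_0$ we have $|\Im V|\le|\Im U|$ on the strip $|\Im U|<\pi/2$. In particular, $V'=dV/dU$ satisfies $|V'|\le1$ on the real axis.

\emph{Step 1.} We move to $\xi=\frac12(1+\e)\log T+O(1)$, in a strip of fixed width. By Lemma \ref{collar}(b), on this rectangle $\arg(\mu+2)=o(1)$ whenever $|\mu+2|\le T$. So for every fixed $n\geq 2$,
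\[
H=\Re\big((\mu+2)^{-n}+3T^{2-n}(\mu+2)^{-2}\big)
\]
is positive, and it is a weight. Its sum over $\mu_j>T$ is $O(T^{1-n})$, while $H\gg T^{-n(1-\e)}$ for real $\mu\le T^{1-\e}$. Thus (\ref{cond}) holds for $n$ large. We obtain a point $U=B\asymp\log T$ which is good for the eigenvalues with $V\le V_1=(1-3\e)B$.

\emph{Step 2.} We move from $U=B$ to $U=B/2+O(1)$. For $0\le\Im U<\pi/2$ put
\begin{gather*}
H_1=\Re\exp\big(-i\theta_1-(1-2\theta_1/\pi)U\big),\qquad
H_2=\Re\exp\big(i\theta_2-V-2\theta_2U/\pi\big),\\
H=\sqrt{H_1H_2}+e^{-B}\sqrt{(2-\Im U)\,\Re e^{-V/2}},
\end{gather*}
and extend by $H(\bar U,\bar V)=H(U,V)$. Since $|\Im V|\le\Im U$, all four factors under the roots are positive and harmonic along branches. So $H$ is superharmonic off the real axis. On the real axis its two terms have sizes
\[
e^{-V/2-(1/2+\delta)U}\qquad\text{and}\qquad e^{-B-V/4}.
\]

For $H$ to be superharmonic across the axis, its upward derivative there must be nonpositive. The upward logarithmic derivative of the second term is $-1/4$. That of the first term is
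\[
\tfrac12\big((V'+2\theta_2/\pi)\tan\theta_2-(1-2\theta_1/\pi)\tan\theta_1\big).
\]
If $V\le5B$, then $\mu\le l^{-30}$, and this is nonpositive by Lemma \ref{collar}(c) and (\ref{theta}). If $V>5B$, it is bounded, and the second term exceeds the first by a factor $\gg e^{B/4}$. So $H$ is superharmonic along all branches. To make it a weight, replace it by $\min(H,C_T\Re(\mu+2)^{-k})$, with $C_T$ so large that nothing changes for real $V\le B$.

At $U=B$, the sum of $H$ over $V>V_1$ is $O(e^{-V_1/2-(1/2+\delta)B+B/2k})$. Near $U=B/2$ we have $H\gg e^{-V_2/2-(1/2+\delta)B/2}$ for $V\le V_2$. The exponential factor in (\ref{cond}) is $O(e^{B/2})$. So (\ref{cond}) holds with
\[
V_2=V_1-B/2+\delta B-2B/k .
\]

\emph{Step 3.} We move from $U=B/2+O(1)$ to bounded $U$, with the weight $H=\Re e^{-V}$. Its sum over $V>V_2$ is $O(e^{-V_2+B/2k})$. So (\ref{cond}) holds for the eigenvalues with $V\le V_3$, where
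\[
V_3=V_2-B/2-B/k=(\delta-3\e-3/k)B\ge2\delta B/5 .
\]
Thus a fixed compact part of the collar family contains a $(T^c,T^{O(1)})$-good point for all large $T$. This is property (Q), and Theorem \ref{ELI} follows. \qed

\section{$\Omega$-results for the average over the geodesic}

Fix a surface $M$ satisfying Theorem \ref{ELI}. We know nothing about its even spectrum, and we deal with this by means of a Riesz product with small coefficients.

\begin{lemma}\label{riesz}
On $M$, or on a finite cover of $M$, let $f(R)=\sum_{0<t_i\le T^2}b_i\sin(t_iR)$, with real $b_i$ and $\sum|b_i|\le T^{O(1)}$. Let $S$ be the set of indices in this sum which belong to the odd forms of $M$, or to their lifts. Assume that either all $b_i\ge0$, or $b_i=0$ for $i\notin S$. Put $Y=\exp(T^{A'})$, with $A'$ large and fixed. Then for $T$ large, $0<\e\le1$ and each sign, there is an $R\in[Y^{1/2},Y]$ with
\[
\pm f(R)\ge\frac\e2\sum_{i\in S}|b_i|-\frac{\e^2}4\sum_{i\notin S}|b_i|-1 .
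\]
\end{lemma}

\begin{proof}
Put $P(R)=\prod_{j\in S}(1\pm\e\,\operatorname{sgn}(b_j)\sin t_jR)\ge0$. It has at most $\exp(O(T^4))$ frequencies $\sum n_jt_j$, with $n_j\in\{0,\pm1\}$. By Theorem \ref{ELI}, they are separated by $\eta=\exp(-T^{2A})$.

Let $\sigma$ be the probability measure $2Y^{-1}(1-R/Y)\,dR$ on $[0,Y]$. It satisfies $\Re\hat\sigma\ge0$ and $\hat\sigma(x)\ll1/(Y|x|)$. For $A'$ large, the frequencies of size at least $\eta/3$ contribute $O(Y^{-1/3})$ in total to $\int P\,d\sigma$ and to $\int fP\,d\sigma$. So does the range $R<Y^{1/2}$. In particular $\int P\,d\sigma=1+O(Y^{-1/3})$.

Each $t_i$ is within $\eta/3$ of at most one frequency of $P$, and that frequency is not $0$. For $i\in S$ it is $t_i$ itself, which contributes $\e|b_i|/2$ to $\pm\int fP\,d\sigma$. For $i\notin S$ there are two cases. If the frequency is a single $t_j$, the contribution is $\frac\e2b_i\operatorname{sgn}(b_j)\Re\hat\sigma(t_i-t_j)\ge0$. Otherwise it involves at least two of the $t_j$, and the contribution is at most $\e^2|b_i|/4$ in modulus. The lemma follows.
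\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\G^+$ be the group generated by $\G$ and a lift of $\iota$. Since $\iota(\ell)\ne\ell$, the stabilizer of $\tilde\ell$ in $\G^+$ is still $\langle\gamma_0\rangle$. The even forms of $\G$ are the normalized forms of $\G^+$ divided by $\sqrt2$. Applying Theorem \ref{periods} to both groups, we get
\[
\sum_{|t_j|\le T,\ u_j\ \rm odd}\hat u_j^2\sim\frac{\operatorname{length}(\ell)}{2\pi}\,T .
\]
On a finite cover, the periods of the normalized lifts are a fixed nonzero multiple of these.

Integrate (\ref{exp2}) over the geodesic. Up to $O(1)$, we obtain a sum as in Lemma \ref{riesz}, with $b_i=2\hat u_i^2\hat\psi(t_i/T)/t_i\ge0$. By partial summation, $\sum_{i\in S}b_i\gg\log T$ and $\sum_ib_i\ll\log T$. For a small fixed $\e$, the lemma gives values of both signs and of size $\gg\log T$. At these points $\log\log\log X\asymp\log T$.
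\end{proof}

\section{Pointwise $\Omega$-results}

\subsection{Proof of Theorem \ref{every}}
We claim that $\sum_{t_j=t}\hat u_ju_j(z)\ne0$ for some $t>0$. Otherwise, by (\ref{huber}), the unbounded step function $N(\HH,X;z)$ would agree almost everywhere with the continuous finite sum in (\ref{error}). Fix $T$ with $\hat\psi(t/T)>0$. By (\ref{amp}), $\mathcal G(t)\ne0$. So the series in (\ref{exp1}) is a nonzero real uniformly almost periodic function of $R$, with mean zero. Its upper limit is therefore positive and its lower limit is negative. \qed

\subsection{Proof of Theorem \ref{main}(b)}
Only odd forms occur in $E_T(R,z)-E_T(R,\iota z)$. By (\ref{exp2}) and Lemma \ref{riesz} with $\e=1$, it is enough to prove that for almost every $z$ and all large $U$,
\begin{equation}\label{l1}
\sum_{U/2\le t_j\le4U,\ u_j\ \rm odd}|\hat u_ju_j(z)|\gg U\sqrt{\log U}.
\end{equation}
Indeed, summing over dyadic $U\le cT$ then gives values of both signs and of size $\gg(\log T)^{3/2}$.

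Let $\mathcal L$ be the set of lifts of $\ell$ and of $\iota(\ell)$ to $\mathbb H$. For $g\in\mathcal L$ put $d_g=\rho(z,g)$.

\begin{lemma}\label{four}
There is a $C$ such that, for almost every $z$ and all large integers $L$,
\[
|d_{g_1}+d_{g_2}-d_{g_3}-d_{g_4}|\ge e^{-CL}
\]
whenever all $d_{g_i}\le2L$ and the multisets $\{g_1,g_2\}$ and $\{g_3,g_4\}$ differ.
\end{lemma}

\begin{proof}
Let $z$ range over a fixed disc. After collecting terms, the expression has the form $\phi=\sum n_i\sigma_i$. Here $n_i\in\{\pm1,\pm2\}$, and the $\sigma_i$ are the signed distances to at least one and at most four geodesics, whose endpoints are all distinct.

Any such $\phi$ is analytic, and it is not constant. To see this, move an endpoint of the first geodesic to $0$, and let $z\to0$ along a ray. Then $\sigma_1$ has a limit which depends on the ray. Every other $\sigma_i$ is $\pm\log\Im z+\mathrm{const}+o(1)$, independently of the ray.

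Let $\eta(\delta)$ be the infimum of $\max_{\mathcal D}|e^\phi-1|$, taken over all configurations with $\delta$-separated endpoints on the circle at infinity and all Euclidean discs $\mathcal D$ of radius $\delta^{20}$ centred in our disc. It is positive by compactness. It is also a semialgebraic function of $\delta$, since $e^{\sigma_i}$ is semialgebraic in $z$ and in the endpoints. Hence $\eta(\delta)\ge\delta^{C'}$ for small $\delta$. The set $\{|e^\phi-1|<\delta^{C'}\}$ thus contains no disc of radius $\delta^{20}$. Being semialgebraic of bounded complexity, it has bounded perimeter, so its area is $O(\delta^{20})$.

Two distinct elements of $\mathcal L$ stay within distance $1$ of each other only along a bounded length. So the $O(e^{2L})$ geodesics in question have $\delta$-separated endpoints, with $\delta=e^{-C''L}$ and $C''\ge1$. Sum over the $O(e^{8L})$ quadruples and apply the Borel--Cantelli lemma.
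\end{proof}

Fix such a $z$ and a nonzero real $\chi\in C_c^\infty(1,2)$. Let $L=\lfloor c\log U\rfloor$, with $c$ small, and put
\[
I(t)=\sum_{g\in\mathcal L}\pm\frac{\chi(d_g/L)}{\sqrt{\cosh d_g}}\,e^{-itd_g},
\]
with the sign $+$ for the lifts of $\ell$ and $-$ for those of $\iota(\ell)$. Since $N(\HH,X;z)\sim c_{\HH}X$, the squares of the coefficients have sum $\asymp L$. By Lemma \ref{four}, the off-diagonal terms contribute $e^{O(L)}=o(U)$ to the second and fourth moments on $[U,2U]$. Therefore
\[
\int_U^{2U}|I|^2\,dt\gg UL,\qquad\int_U^{2U}|I|^4\,dt\ll UL^2 .
\]
H\"older's inequality gives $\int_U^{2U}|I|\,dt\gg U\sqrt L$.

On the other hand, by (\ref{huber}),
\[
I(t)=4\sum_{u_j\ \rm odd}\hat u_ju_j(z)\int_0^\infty\chi(r/L)e^{-itr}w_{t_j}(r)\,dr .
\]
For $t_j>0$, integration by parts and (\ref{wkb}) bound the integral by $O(L(1+L|t-t_j|)^{-5})$. For the finitely many other $j$ it is $O(Le^LU^{-5})$. Integrating over $t$ and using (\ref{CS}), we find that $\int_U^{2U}|I|\,dt$ is at most a constant times the left side of (\ref{l1}), plus $O(1)$. This proves (\ref{l1}) and completes the proof of Theorem \ref{main}. \qed

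\end{document}
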